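\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,slashed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Dirac-harmonic maps from two symmetries]
{Dirac-harmonic maps from two symmetries of the spinor bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ammann and Ginoux which produces
Dirac-harmonic maps from a harmonic map with non-zero index. The solutions are
the complex or quaternionic multiples of a single graded harmonic spinor. The
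argument is the same in all dimensions and uses no perturbation theory for the
Dirac operator.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ammann and Ginoux \cite{AG} showed that a harmonic map with non-zero index is
the map component of a whole vector space of Dirac-harmonic maps. The purpose of
this note is to deduce their theorem, with the same dimension for this space,
from one identity for the energy functional.

\subsection{The variational problem}

Let $M$ be a closed Riemannian spin manifold of dimension $m$ and let $N$ be a
closed Riemannian manifold. A smooth map $f:M\to N$ determines a Dirac operator
$\Dir^f$ on the bundle $\Sigma M\otimes_\R f^*TN$, where $\Sigma M$ is the complex
spinor bundle. For a section $\Phi$ of this bundle put
\[
 E(f):=\frac12\int_M|df|^2\,dv^M,\qquad
 L(f,\Phi):=E(f)+\frac12\int_M\langle\Phi,\Dir^f\Phi\rangle\,dv^M .
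\]
The stationary points of $E$ are the \emph{harmonic maps}. Those of $L$ are the
\emph{Dirac-harmonic maps} of Chen, Jost, Li and Wang \cite{CJLW}.

\subsection{Main result}

The operator $\Dir^f$ has an index $\alpha(M,[f])\in\mathrm{KO}_m(\mathrm{pt})$,
recalled in Subsection~\ref{subsec.index}. It can be non-zero only for
$m\equiv0,1,2,4\;(8)$. In these dimensions we set
\[
 \K:=\begin{cases}\C&\text{if }m\equiv0,1\;(8),\\
                  \Hq&\text{if }m\equiv2,4\;(8),\end{cases}
 \qquad a_m:=\dim_\R\K .
\]

\begin{theorem}[{\cite[Thm.~1.2]{AG}}]\label{t:main}
Let $f_0:M\to N$ be harmonic with $\alpha(M,[f_0])\neq0$. Then
$C^\infty(M,\Sigma M\otimes f_0^*TN)$ has a real subspace $V$ of dimension $a_m$
such that $(f_0,\Phi)$ is Dirac-harmonic for every $\Phi\in V$.
\end{theorem}

The spinor bundle has a grading $G$, which reverses the sign of the spinorial
part of $L$, and an action of the unit elements of $\K$, which preserves it. We
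choose a non-zero harmonic spinor $\Phi_0$ with $G\Phi_0=\pm\Phi_0$ and take
$V=\K\Phi_0$. For $m\equiv1,2\;(8)$ this space is not contained in an eigenspace
of $G$. That does no harm, since a symmetry of $L$ maps stationary points to
stationary points whether or not it respects the grading.

Section~\ref{sec.previous} compares this with earlier work and is not used
afterwards. The two symmetries are constructed in Section~\ref{sec.prelim}, and
the theorem is proved in Section~\ref{sec.proof}. Section~\ref{sec.larger} is a
complement: it recovers the larger spaces of solutions that are found in
\cite{AG} when the kernel is larger.

\section{Earlier work}\label{sec.previous}

\subsection{The proof of Ammann and Ginoux}

It is shown in \cite[Cor.~6.1]{AG} that a harmonic map and a graded harmonic
spinor form a Dirac-harmonic map. This settles the dimensions divisible by $4$.
For $m\equiv1,2\;(8)$ it guarantees only half of the dimension $a_m$, and
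\cite{AG} continues with a case distinction. The map $f_0$ is called
\emph{perturbation-minimal} if $\dim\ker\Dir^f\geq\dim\ker\Dir^{f_0}$ for all $f$
in some $C^\infty$-neighbourhood of $f_0$. In that case, spectral and elliptic
estimates are used to extend each harmonic spinor differentiably along any
variation of $f_0$ \cite[Prop.~8.2]{AG}. In the opposite case, a count in each
residue class of $m$ shows that the graded parts of the kernel are large enough
\cite[Thm.~9.1]{AG}.

Ammann \cite[Thm.~1]{Am} later gave a brief treatment of the perturbation-minimal
case. It takes as input a $C^1$-family of harmonic spinors, so that perturbation
theory is still needed, and it does not replace the second case. Our proof needs
neither such a family nor the case distinction.

\subsection{Origin of the ingredients}

Both symmetries have been used before. The grading argument is that of
\cite[Sec.~6]{AG}, and \cite[Rem.~9.2]{AG} notes that complex multiples of
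uncoupled solutions are solutions. For $m\equiv1\;(8)$ these two observations
already imply the theorem, although this conclusion is not drawn there.
Wittmann \cite[Secs.~1.3 and~2.2]{Wi} observed that the curvature term of the
Euler--Lagrange equations is invariant under the unit elements of $\K$, and used
this for the uniqueness of the heat flow. Jost, Sun and Zhu \cite{JSZ} prove a
variant of Theorem~\ref{t:main} for certain K\"ahler targets. In their proof a
quaternionic structure provides a homotopy invariant, and stationarity is checked
for the graded components of a harmonic spinor.

What we add is the remark that the two symmetries together prove the whole
theorem, and the identity \eqref{eq:key}, which does so without computing the
Euler--Lagrange equations.

\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Conventions}

All maps and sections are smooth. We regard spinor bundles as Euclidean bundles
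by means of the real part of the Hermitian metric, and write $(\cdot\,,\cdot)$ and
$\|\cdot\|$ for the resulting $\mathrm{L}^2$-product and norm. The operator
$\Dir^f=\sum_je_j\cdot\nabla_{e_j}$ is formally self-adjoint, and
$L(f,\Phi)=E(f)+\frac12(\Phi,\Dir^f\Phi)$.

A \emph{variation} of $(f_0,\Phi_0)$ is a family
$(f_t,\Phi_t)_{|t|<\varepsilon}$, where $\Phi_t$ is a section of
$\Sigma M\otimes f_t^*TN$ and both $f_t(x)$ and $\Phi_t(x)$ are smooth in $(t,x)$.
The pair $(f_0,\Phi_0)$ is stationary if $\frac{d}{dt}L(f_t,\Phi_t)|_{t=0}=0$ for
all its variations.

\subsection{The two symmetries}

The next lemma is textbook Clifford algebra, compare \cite[Sec.~1.7]{Fr}. We
include the matrices so that the signs can be checked.

\begin{lemma}\label{l:sym}
For $m\equiv0,1,2,4\;(8)$ the bundle $\Sigma M$ carries
\begin{enumerate}[\rm(i)]
\item a parallel real-linear isometry $G$ with $G^2=\id$ which anticommutes with
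Clifford multiplication by tangent vectors;
\item a structure of $\K$-vector bundle for which each $q\in\K$ with $|q|=1$ acts
as a parallel real-linear isometry commuting with Clifford multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\lfloor m/2\rfloor$ and
$a=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
$b=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$,
$s=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
On $(\C^2)^{\otimes k}$ consider, for $1\leq j\leq k$,
\[
 A_j=s^{\otimes(j-1)}\otimes a\otimes\id^{\otimes(k-j)},\quad
 B_j=s^{\otimes(j-1)}\otimes b\otimes\id^{\otimes(k-j)},\quad
 \omega=s^{\otimes k}.
\]
The matrices $A_j$, $B_j$, $i\omega$ are unitary, have square $-\id$ and
anticommute pairwise. The spinor module is $(\C^2)^{\otimes k}$, with the standard
basis of $\R^m$ acting by $A_1,B_1,\dots,A_k,B_k$, followed by $\pm i\omega$ if
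$m$ is odd. The $A_j$ are real, whereas the $B_j$ and $i\omega$ are purely
imaginary. Hence the antilinear isometry
$C\varphi:=A_1\cdots A_k\overline\varphi$ satisfies
\[
 C^2=(-1)^{k(k+1)/2}\,\id,\qquad
 C\gamma=(-1)^{k-1}\gamma C\quad\text{for }\gamma=A_j,\ B_j,\ i\omega .
\]
In particular $C\omega=(-1)^k\omega C$. Define $G$ and $J$ by the table
\[
\begin{array}{|c||c|c|c|c|}\hline
 m\bmod8&0&1&2&4\\\hline\hline
 G&\omega&C&\omega&\omega\\\hline
 J&&&C&\omega C\\\hline
\end{array}
\]
Then $G$ is an isometric involution anticommuting with $\R^m$, and $J$ is an
antilinear isometry commuting with $\R^m$ such that $J^2=-\id$. For $\K=\C$ we
use the given complex structure. For $\K=\Hq$ we let the imaginary units act by
$i$, $J$, $iJ$. These are isometries with square $-\id$, hence skew-symmetric, so
that $q^*q=|q|^2\id$ for all $q\in\K$.

Finally, $G$ and $\K$ commute with products of an even number of vectors, thus
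with $\mathrm{Spin}(m)$. They therefore define parallel endomorphisms of
$\Sigma M$.
\end{proof}

We let $G$ and $\K$ act on the first factor of $\Sigma M\otimes_\R f^*TN$. By the
lemma, for \emph{every} map $f$ and every $q\in\K$,
\begin{equation}\label{eq:comm}
 \Dir^fG=-G\Dir^f,\qquad \Dir^fq=q\Dir^f .
\end{equation}

\subsection{The index}\label{subsec.index}

The index $\alpha(M,[f])$ depends only on the homotopy class of $f$ and is given
as follows \cite[Sec.~II.7]{LM}. For $m\equiv0,4\;(8)$ the grading $G=\omega$ is
the usual $\K$-linear chirality operator, and the index is
$\dim_\K\ker\Dir^f_+-\dim_\K\ker\Dir^f_-$, where $\Dir^f_\pm$ is the restriction of
$\Dir^f$ to the $\pm1$-eigenspace of $G$. For $m\equiv1,2\;(8)$ it is
$\dim_\K\ker\Dir^f$ modulo~$2$. In all other dimensions it is zero. The proof of
Theorem~\ref{t:main} uses only the evident consequence
\begin{equation}\label{eq:ker}
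 \alpha(M,[f])\neq0\quad\Longrightarrow\quad
 m\equiv0,1,2,4\;(8)\ \text{ and }\ \ker\Dir^f\neq\{0\}.
\end{equation}

\section{Proof of the main result}\label{sec.proof}

\begin{proposition}\label{p:line}
Let $m\equiv0,1,2,4\;(8)$, let $f_0$ be harmonic, and suppose that
$\Dir^{f_0}\Phi_0=0$ and $G\Phi_0=\pm\Phi_0$. Then $(f_0,q\Phi_0)$ is
Dirac-harmonic for every $q\in\K$.
\end{proposition}

\begin{proof}
Replacing $G$ by $-G$ if necessary, we may assume $G\Phi_0=\Phi_0$. Absorbing a
real factor into $\Phi_0$, we may assume $|q|=1$.

Let $(f,\Phi)$ be any pair. The operators $G$ and $\Dir^f$ are symmetric and
anticommute, so $G\Dir^f$ is skew-symmetric and
$(G\Phi,\Dir^f\Phi)=(\Phi,G\Dir^f\Phi)=0$. As $q$ is an isometry commuting with
$\Dir^f$, we obtain
\begin{equation}\label{eq:key}
 L(f,q\Phi)=L(f,\Phi)=E(f)+\tfrac12\,\bigl(\Phi-G\Phi,\ \Dir^f\Phi\bigr).
\end{equation}
Every variation of $(f_0,q\Phi_0)$ has the form $(f_t,q\Phi_t)$ for a variation
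$(f_t,\Phi_t)$ of $(f_0,\Phi_0)$. The two spinors $\Phi_t-G\Phi_t$ and
$\Dir^{f_t}\Phi_t$ are smooth in $(t,x)$ and both vanish at $t=0$. So both are
$\mathrm{O}(t)$, uniformly on the compact manifold $M$, and \eqref{eq:key} gives
\[
 L(f_t,q\Phi_t)=E(f_t)+\mathrm{O}(t^2).
\]
Since $f_0$ is harmonic, the derivative at $t=0$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{eq:ker} there is a non-zero $\Psi\in\ker\Dir^{f_0}$. By
\eqref{eq:comm} both $\Psi+G\Psi$ and $\Psi-G\Psi$ lie in $\ker\Dir^{f_0}$, and one
of them is non-zero; call it $\Phi_0$. Then $G\Phi_0=\pm\Phi_0$, so
Proposition~\ref{p:line} applies to all elements of $V:=\K\Phi_0$. As $\K$ is a
division algebra, $\dim_\R V=\dim_\R\K=a_m$.
\end{proof}

\begin{remark}
The proof shows that for $m\equiv0,1,2,4\;(8)$ the assumption on the index can be
weakened to $\ker\Dir^{f_0}\neq\{0\}$.
\end{remark}

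\section{Larger kernels}\label{sec.larger}

The two cases of the original proof give more than Theorem~\ref{t:main} when
$K:=\ker\Dir^{f_0}$ has real dimension greater than $a_m$. These refinements also
have short proofs. The estimate in part (i) is a variant of Claim~A in the proof
of \cite[Prop.~8.2]{AG}, and the count in part (ii) is essentially that of
\cite[Thm.~9.1]{AG}.

\begin{proposition}[{\cite[Prop.~8.2 and Thm.~9.1]{AG}}]
Let $f_0$ be harmonic.
\begin{enumerate}[\rm(i)]
\item If $f_0$ is perturbation-minimal, then $(f_0,\Phi_0)$ is Dirac-harmonic for
all $\Phi_0\in K$.
\item If $f_0$ is not perturbation-minimal and $\alpha(M,[f_0])\neq0$, then the
space $V$ in Theorem~\ref{t:main} can be replaced by one of real dimension at
least $4,3,6,8$ for $m\equiv0,1,2,4\;(8)$ respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(f_t,\Phi_t)$ be a variation of $(f_0,\Phi_0)$. Identify $f_t^*TN$ with
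$f_0^*TN$ by parallel transport in the $t$-direction and write $\Dir_t$ for
$\Dir^{f_t}$. Then $\Dir_t-\Dir_0$ is a bundle endomorphism of size
$\mathrm{O}(t)$. Let $P$ be the $\mathrm{L}^2$-projection onto $K$. Since $\Dir_0$
has discrete spectrum, there are constants $c,c'$ such that, for small $t$ and
all $\Psi\in\ker\Dir_t$,
\[
 \|\Psi-P\Psi\|\leq c\,\|\Dir_0\Psi\|=c\,\|(\Dir_0-\Dir_t)\Psi\|
 \leq c'|t|\,\|\Psi\| .
\]
For small $t$ this gives $\|\Psi\|\leq2\|P\Psi\|$. Thus $P:\ker\Dir_t\to K$ is
injective, and by minimality it is bijective. The preimage $\Psi_t$ of $\Phi_0$
satisfies $\|\Psi_t-\Phi_0\|\leq2c'|t|\,\|\Phi_0\|$. As $\Dir_t\Psi_t=0$,
\[
 L(f_t,\Phi_t)-E(f_t)=\tfrac12(\Phi_t-\Psi_t,\Dir_t\Phi_t)=\mathrm{O}(t^2),
\]
again because both factors are $\mathrm{O}(t)$. Hence $(f_0,\Phi_0)$ is
stationary.

(ii) Some map $f$ close to $f_0$, hence homotopic to it, has a smaller kernel,
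and this kernel is non-zero by \eqref{eq:ker}. Thus $\dim_\K K\geq2$. Split
$K=K_+\oplus K_-$ into the eigenspaces of $G$. By Proposition~\ref{p:line} we may
take for $V$ the larger of the two. For $m\equiv0,4\;(8)$ they are $\K$-vector
spaces of different dimensions, so $\dim_\R V\geq2a_m$. For $m\equiv1,2\;(8)$ the
number $\dim_\K K$ is odd, hence at least $3$, so $\dim_\R V\geq\frac32a_m$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Am}
B.~Ammann, \emph{Are all Dirac-harmonic maps uncoupled?}, preprint,
arXiv:2209.03074.

\bibitem{AG}
B.~Ammann and N.~Ginoux, \emph{Dirac-harmonic maps from index theory}, Calc. Var.
Partial Differential Equations \textbf{47} (2013), no.~3--4, 739--762. Statement
numbers refer to arXiv:1110.1309.

\bibitem{CJLW}
Q.~Chen, J.~Jost, J.~Li and G.~Wang, \emph{Dirac-harmonic maps}, Math. Z.
\textbf{254} (2006), no.~2, 409--432.

\bibitem{Fr}
T.~Friedrich, \emph{Dirac operators in Riemannian geometry}, Graduate Studies in
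Mathematics \textbf{25}, American Mathematical Society, 2000.

\bibitem{JSZ}
J.~Jost, L.~Sun and J.~Zhu, \emph{Dirac-harmonic maps with the trivial index},
arXiv:2209.04106.

\bibitem{LM}
H.\,B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton Mathematical
Series \textbf{38}, Princeton University Press, 1989.

\bibitem{Wi}
J.~Wittmann, \emph{Short time existence of the heat flow for Dirac-harmonic maps
on closed manifolds}, arXiv:1705.08935.

\end{thebibliography}

\end{document}
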